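\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\mathrm{vol}}

\title{Transposed Matrices and Mirror Symmetry for Vector Bundles on Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

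\begin{document}
\maketitle

\begin{abstract}
We extend the mirror duality of Hodge numbers of Calabi-Yau hypersurfaces and complete intersections in toric varieties from tangent bundles to families of vector bundles containing them. A matrix indexed by the lattice points of two dual reflexive polyhedra defines a Calabi-Yau variety $X$ with a vector bundle $E$. The transposed matrix defines a second pair $(\check X,\check E)$, and Melnikov and Plesser conjectured that the two pairs are mirror symmetric. We prove that
$H^q(X,\Lambda^pE^*)\cong H^q(\check X,\Lambda^p\check E)$
for all $p,q$ and for every nonsingular matrix, with twisted sectors included in the orbifold case. The dimensions of these groups can differ from the Hodge numbers.

We also prove that the instanton sums of $(X,E)$ give the Yukawa couplings of $(\check X,\check E)$. Our bundles have rank $\dim X$, and we show that the duality fails in rank $\dim X+1$.
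\end{abstract}

\section{Introduction}

A compactification of the heterotic string is built from a Calabi-Yau manifold $X$ and a holomorphic vector bundle $E$ whose first two Chern classes are those of $T_X$ \cite{witten}. Its charged massless particles are counted by the groups $H^q(X,\Lambda^pE^*)$. Physicists expect Mirror Symmetry to extend from manifolds to such pairs. This extension, called {\em $(0,2)$ mirror symmetry}, predicts the relations
\begin{equation}\label{main}
h^q(X,\Lambda^pE^*)=h^q(\check X,\Lambda^p\check E).
\end{equation}

For tangent bundles, (\ref{main}) is the usual exchange of Hodge numbers. Batyrev \cite{bat} proved the case $p=q=1$ for hypersurfaces associated with dual reflexive polyhedra of dimension $n\geq4$. Batyrev and Borisov \cite{bb2} proved it for all $p,q$ and for complete intersections, using the stringy Hodge numbers of \cite{bd}. More recent extensions concern tropical homology \cite{mr} and toric Landau-Ginzburg models \cite{hl,wang}. In none of these results is the tangent bundle deformed.

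Much less is known for other bundles. Kreuzer, McOrist, Melnikov and Plesser \cite{kmmp} counted the deformations of $T_X$ which come from the Euler sequence and the normal sequence. The counts on the two sides differ in general, but agree for {\em reflexively plain} pairs, in which no facet of either polyhedron has an interior lattice point. For these pairs Melnikov and Plesser \cite{mp} proposed a mirror map, which for all other pairs is defined on a subfamily. They showed that it exchanges the principal components of the singular loci. Bertolini \cite{bert} tested it on correlation functions in examples. Borisov and Kaufmann \cite{bk} attached vertex algebras to similar data and related them to geometry in the case of the quintic. As far as we know, neither (\ref{main}) nor the equality of correlation functions has been proved for this map in general.
\medskip

In this paper we prove both. For hypersurfaces the mirror map has the following form. Let $\Delta$ and $\Delta^*$ be dual reflexive polyhedra of dimension $n$. Consider a matrix $c=(c_{ab})$ of rank $n+1$, indexed by the lattice points $a\in\Delta$ and $b\in\Delta^*$, such that $c_{ab}=0$ whenever $\langle a,b\rangle=-1$. The column $b=0$ gives the equation of a hypersurface $X$. The other columns take the place of the derivatives of this equation, and the linear relations among the columns take the place of the Euler vector fields. The result is a bundle $E$ of rank $n-1$ on $X$. The transposed matrix gives $(\check X,\check E)$. Tangent bundles correspond to $c_{ab}=f_a(1+\langle a,b\rangle)g_b$.
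\medskip

The paper is organized as follows.

Section 2 fixes the notation, which covers complete intersections as well as hypersurfaces.

In section 3 we define {\em nonsingular} matrices. The conditions are the analog of $\Delta$-regularity and the local freeness of the deformed tangent sheaves of the two ambient toric orbifolds. We construct $(X,E)$ and define groups $H^{p,q}(X,E)$. They are equal to $H^q(X,\Lambda^pE^*)$ if $X$ has no orbifold points, and they include twisted sectors otherwise.

Section 4 contains the main result (\ref{duality}, \ref{transpose}):
\medskip

{\em For every pair of dual nef-partitions, every nonsingular matrix $c$ and all $p,q$, one has
\[ H^{p,q}(X,E)\cong H^{m-p,q}(\check X,\check E),\qquad m=\dim X. \]}

\noindent
The duality theorems of \cite{bat} and \cite{bb2} are the case $E=T_X$. The result holds over any noetherian local ring, hence in every characteristic and in families.

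The proof uses the double Koszul complex of Borisov and Mavlyutov \cite{bm,bor2}, with the coefficients considered in \cite{bk}. The idea of studying this complex through the sheaves on fans of \cite{bbfk,bl} is due to Borisov \cite{bor2}. Wang \cite{wang} used it to compare different subdivisions. Our observation is that $c$ determines a realization of the face poset of $\Delta$ by linear subspaces, in general neither real nor convex, and that the sheaves which occur are rigid for {\em every} such realization. So the proof needs no Hodge theory and no hard Lefschetz theorem, and neither is available for $E$.

Section 5 compares the duality with further expectations of physics. We first prove (\ref{couplings}):
\medskip

{\em Near the large radius limit, the instanton sums of $(X,E)$ converge and equal the Yukawa couplings of $(\check X,\check E)$, for a suitable normalization of the trace.}
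\medskip

\noindent
For tangent bundles this is, apart from the normalization, the conjecture of Batyrev and Materov \cite{bmat}, proved in \cite{bor1,karu,sv}. Our argument follows the plan of \cite{bor1,karu}.

We then give a deformation $E$ of a tangent bundle for which the numbers $h^{p,q}(X,E)$ are not the Hodge numbers. Thus the main result is not a restatement of \cite{bb2}. Finally we consider bundles of higher rank on hypersurfaces. There Batyrev's identity remains true for bundles without sections, but (\ref{main}) fails already in rank $4$ on the quintic.

We do not prove an isomorphism of conformal field theories. The theorem on couplings concerns the toric classes, which are the classes for which the instanton sums are defined.

\section{Dual cones and toric orbifolds}

\subsection{Basic notations}

We work over a noetherian local ring $k$, and $k_0$ denotes an algebraic closure of its residue field. The main case is $k=\CC$. We use the following notation (see \cite{bb1}).
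\medskip

$M$, $N$: dual lattices of rank $n$.

$\Delta_1,\dots,\Delta_r\subset M_{\bf R}$ and $\nabla_1,\dots,\nabla_r\subset N_{\bf R}$: dual nef-partitions. These are lattice polyhedra containing $0$. The sum $\Delta=\sum\Delta_i$ is reflexive, $\Delta^*$ is the convex hull of the polyhedra $\nabla_j=\{y:\langle\Delta_i,y\rangle\geq-\delta_{ij}\mbox{ for all }i\}$, and the same holds with the two families interchanged. For $r=1$ we have $\nabla_1=\Delta^*$.

$d=n+r$ and $m=n-r\geq1$.

$\overline M=\ZZ^r\oplus M$ and $\overline N=\ZZ^r\oplus N$: dual lattices of rank $d$.

$a_1,\dots,a_r\in\overline M$ and $b_1,\dots,b_r\in\overline N$: the standard bases of $\ZZ^r$.

$A_i=a_i+(\Delta_i\cap M)$, \ $A=\bigcup A_i$, \ $B=\bigcup\,(b_j+(\nabla_j\cap N))$.

$C$, $\check C$: the cones generated by $A$ and $B$. They are dual to each other.

$\sigma^*=\check C\cap\sigma^\perp$: the face dual to a face $\sigma$ of $C$.

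$|x|=\langle x,\sum b_i\rangle$ and $|y|=\langle\sum a_i,y\rangle$: the degrees of $x\in\overline M$ and $y\in\overline N$. The sets $A$ and $B$ consist of all lattice points of degree $1$ in $C$ and $\check C$.

$\chi^x$: the character corresponding to a lattice point $x$.

\subsection{The varieties $\PP$ and $Y$}

Choose a triangulation of $\partial\Delta^*$ with lattice vertices which defines a projective fan. Let $\PP$ be the corresponding toric orbifold, regarded as a smooth stack. The polyhedra $\Delta_i$ define line bundles $L_i$ on $\PP$ which are generated by global sections. We put $\cL=\bigoplus L_i$.

Every vertex of the triangulation has a unique lift to $B$. Let $I$ be the set of these lifts, and let $B_\Sigma=I\cup\{b_1,\dots,b_r\}$. The lifted simplices, together with the subsets of $\{b_1,\dots,b_r\}$, span a simplicial fan $\Sigma$ with support $\check C$. We identify a cone of $\Sigma$ with the set of its generators. We call $\Sigma$ {\em maximal} if $B_\Sigma=B$. This is the case of the MPCP-desingularizations of \cite{bat}.

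A maximal cone $\delta$ of $\Sigma$ contains all $b_i$. Since the support function of $\Delta_i$ is linear on the cones of the fan of $\PP$, we have
\begin{equation}\label{vertex}
\mbox{for each $i$, some $a\in A_i$ is orthogonal to $\delta\setminus\{b_i\}$.}
\end{equation}

The toric stack $Y$ of $\Sigma$ is the total space of $\cL^*$ over $\PP$. We denote its homogeneous coordinates by $z_b$ $(b\in B_\Sigma)$, and we write $t_i=z_{b_i}$ for the fiber coordinates. The divisors $D_\rho=\{z_\rho=0\}$ $(\rho\in I)$ on $\PP$ satisfy $\cO(\sum D_\rho)=\det\cL$. For $a\in A_i$ we have $\chi^a=t_iz^a$, where $z^a=\prod_{\rho\in I}z_\rho^{\langle a,\rho\rangle}$ is a section of $L_i$.

A maximal cone $\delta$ gives a chart of $Y$ with the coordinates $z_b$ $(b\in\delta)$, on which a finite diagonalizable group acts. For $\gamma\in\Sigma$, let $Y_\gamma\subset Y$ be given by $z_b=0$ $(b\in\gamma)$. If $\gamma\subset I$, the same equations define $\PP_\gamma\subset\PP$.

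\begin{lem}\label{vanish}
The sheaf $\cO_{Y_\gamma}$ has no higher cohomology. Its sections have the basis $\chi^x$, where $x\in C\cap\gamma^\perp\cap\overline M$.
\end{lem}

\proof The stack $Y_\gamma$ is the total space of $\bigoplus_{b_i\notin\gamma}L_i^{-1}$ over $\PP_{\gamma\cap I}$. A globally generated line bundle on a complete toric variety has no higher cohomology, and its sections have a basis indexed by the lattice points of its polyhedron \cite[Ch. 9]{cls}. This holds over $\ZZ$, hence over $k$. Apply it to all monomials in the $L_i$. \qed

In the same way we choose a fan $\check\Sigma$ with support $C$, with generators $A_{\check\Sigma}\subset A$. All definitions below apply to both sides.

\section{Bundles on Calabi-Yau varieties}

\subsection{Regularity conditions for coefficients}

\begin{opr}{\rm
A {\em realization} of $C$ is a free $k$-module $V$ of rank $d$, together with a direct summand $V_\sigma$ of rank $\dim\sigma$ for each face $\sigma$ of $C$, such that $V_{\sigma'}\subset V_\sigma$ whenever $\sigma'\subset\sigma$. The {\em dual realization} of $\check C$ in $V^*$ assigns $V_\sigma^\perp$ to the face $\sigma^*$.

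A {\em coefficient system} on $C$ is a collection $F=(F_a)_{a\in A}$ of vectors in $V$ such that $F_a\in V_\sigma$ whenever $a\in\sigma$. A coefficient system $G=(G_b)_{b\in B}$ on $\check C$ is defined in the same way by the dual realization.}
\end{opr}

Two such systems satisfy
\begin{equation}\label{orth}
\langle F_a,G_b\rangle=0\quad\mbox{whenever}\quad\langle a,b\rangle=0.
\end{equation}

\begin{opr}{\rm
We call $F$ {\em regular} if, for every face $\sigma\neq0$, the vector-valued Laurent polynomial $\sum_{a\in A\cap\sigma}F_a\chi^a$ has no zero on ${\rm Hom}(\overline M,k_0^*)$.

We call $G$ {\em $\Sigma$-independent} if, for every $\gamma\in\Sigma$, the vectors $G_b$ $(b\in\gamma)$ are linearly independent over $k_0$.}
\end{opr}

For $\xi\in V^*$ put $\theta_\xi=\sum_a\langle F_a,\xi\rangle\chi^a$. If $F$ is regular, the only common zero of the $\theta_\xi$ on ${\rm Spec}\,k_0[\sigma\cap\overline M]$ is the vertex. Hence:

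\begin{lem}\label{sop}
If $F$ is regular, every basis of $V^*/V_\sigma^\perp$ gives a homogeneous system of parameters $\theta_\xi$ of the ring $k_0[\sigma\cap\overline M]$.
\end{lem}

\begin{exam}\label{standard}{\rm
In the {\em standard realization}, $V=\overline M\otimes k$ and $V_\sigma$ is spanned by the lattice points of $\sigma$. Let $k=\CC$. The system $F_a=f_aa$ is regular for general numbers $f_a$. For $r=1$ its regularity is the $\Delta$-regularity of $\sum f_a\chi^a$ in the sense of \cite{bat}. The system $G_b=b$ is $\Sigma$-independent.}
\end{exam}

\begin{opr}\label{nonsing}{\rm
A matrix $c=(c_{ab})_{a\in A,\,b\in B}$ is {\em nonsingular} if $c_{ab}=\langle F_a,G_b\rangle$ for vectors $F_a\in V=k^d$ and $G_b\in V^*$ satisfying (\ref{orth}), where $F$ is regular and $\check\Sigma$-independent, and $G$ is regular and $\Sigma$-independent.}
\end{opr}

Over $\CC$ these matrices form a Zariski open set among the matrices of rank $d$ with the zeros prescribed by (\ref{orth}). This set contains the general matrix of the form $(f_a\langle a,b\rangle g_b)$.

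\begin{prop}\label{real}
The vectors in {\rm\ref{nonsing}} are coefficient systems for a realization of $C$ and for its dual.
\end{prop}

\proof Choose a cone of $\check\Sigma$ of full dimension in $\sigma$, and a cone of $\Sigma$ of full dimension in $\sigma^*$. The corresponding vectors $F_a$ and $G_b$ span direct summands of ranks $\dim\sigma$ and $d-\dim\sigma$. By (\ref{orth}), each summand is the annihilator of the other. By (\ref{orth}) again, the first contains all $F_a$ with $a\in\sigma$, and the second contains all $G_b$ with $b\in\sigma^*$. So we can take for $V_\sigma$ the span of $\{F_a:a\in\sigma\}$. \qed

\subsection{The pair $(X,E)$}

Fix a realization, a regular system $F$ and a $\Sigma$-independent system $G$. Put $c_{ab}=\langle F_a,G_b\rangle$ and
\[
f_i=\sum_{a\in A_i}c_{ab_i}z^a,\qquad
J_{i\rho}=\sum_{a\in A_i}c_{a\rho}\,z^a/z_\rho\quad(\rho\in I),
\]
\[
W=\Big\{w\in k^I:\ \sum w_\rho G_\rho\in kG_{b_1}+\dots+kG_{b_r}\Big\}.
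\]
By (\ref{orth}), the $J_{i\rho}$ are polynomials. The section $s=\sum F_a\chi^a$ of $V\otimes\cO_Y$ satisfies
\begin{equation}\label{section}
\langle s,G_{b_i}\rangle=t_if_i,\qquad
\langle s,G_\rho\rangle=z_\rho\sum_it_iJ_{i\rho}.
\end{equation}

Let $X\subset\PP$ be defined by $f_1=\dots=f_r=0$. For a cone $\gamma\subset I$ put $X_\gamma=X\cap\PP_\gamma$, and consider on $X_\gamma$ the sequence
\begin{equation}\label{monad}
W\otimes\cO\longrightarrow\bigoplus_{\rho\in I\setminus\gamma}\cO(D_\rho)
\stackrel{J}{\longrightarrow}\cL.
\end{equation}
The first map is $w\mapsto(w_\rho z_\rho)$, and the second has the matrix $(J_{i\rho})$. If $\sum w_\rho G_\rho=\sum\lambda_iG_{b_i}$, then $\sum_\rho w_\rho z_\rho J_{i\rho}=\lambda_if_i$ by (\ref{section}). So (\ref{monad}) is a complex.

\begin{prop}\label{bundle}
{\rm(i)} Over $k_0$, the intersection of $X$ with any torus orbit is empty or has codimension $r$ in it. The $f_i$ form a regular sequence on $\PP_\gamma$ along $X_\gamma$.

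{\rm(ii)} The first map in $(\ref{monad})$ is injective on all fibers over $\PP_\gamma$. The second is surjective on $X_\gamma$.
\end{prop}

\proof Since $\PP_\gamma$ is flat and proper over $k$, we may assume that $k=k_0$.

(i) Consider the orbit of a cone $\gamma\subset I$, and let $\sigma=C\cap\gamma^\perp$. By (\ref{vertex}), $\sigma$ meets every $A_i$, so $\sigma^*$ contains no $b_i$. Take a cone $\gamma'\in\Sigma$ of full dimension in $\sigma^*$. Then $\{G_b:b\in\gamma'\}$ is a basis of $V_\sigma^\perp$, and $\gamma'\cup\{b_1,\dots,b_r\}$ is a cone of $\Sigma$. Hence the $G_{b_i}$ are independent modulo $V_\sigma^\perp$.

By \ref{sop}, the functions $t_if_i$ are part of a system of parameters of $k[\sigma\cap\overline M]$. The open orbit of $Y_\gamma$ maps onto the open orbit of ${\rm Spec}\,k[\sigma\cap\overline M]$ by a homomorphism of tori. This proves the first assertion. The second follows from it, because $\PP_\gamma$ is smooth.

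(ii) On the chart of a maximal cone $\delta\supset\gamma$, the $z_\rho$ with $\rho\notin\delta$ are invertible. An element of $W$ which vanishes outside $\delta$ is zero, since $G$ is $\Sigma$-independent. This gives the injectivity.

The bundles $L_i$ are generated by the monomials $z^a$, and $F$ is regular. Hence $s$ does not vanish outside the zero section of $Y$. The $G_b$ $(b\in B_\Sigma)$ span $V^*$. By (\ref{section}), for every point of $X_\gamma$ and every $t\neq0$ there is a $\rho$ with $z_\rho\sum t_iJ_{i\rho}\neq0$. Such a $\rho$ is not in $\gamma$. So $J$ has rank $r$. \qed

\begin{opr}{\rm
Let $\cE_\gamma$ be the cokernel of the first map in (\ref{monad}) on $\PP_\gamma$, and let $E_\gamma$ be the kernel of $J:\cE_\gamma|_{X_\gamma}\to\cL|_{X_\gamma}$. For $\gamma=\emptyset$ we omit the index. We call $(X,E)$ the {\em pair defined by} $(F,G)$.}
\end{opr}

The dualizing sheaf of $X$ is trivial, and $E$ is a bundle of rank $m$ with trivial determinant. We do not require $X$ to be smooth.

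\begin{exam}{\rm
In the situation of \ref{standard}, we have $J_{i\rho}=\partial f_i/\partial z_\rho$, and $W$ is the space of Euler vector fields. So $E_\gamma=T_{X_\gamma}$.

On a quintic $3$-fold $\{f=0\}$ we obtain the cohomology of $\cO\to\cO(1)^5\to\cO(5)$ for general quartics $J_\rho$ with $\sum z_\rho J_\rho=5f$. This is the well-known $224$-parameter family of deformations of $T_X$.}
\end{exam}

\subsection{The Hodge groups of a pair}

For a lattice point $y\in\check C$, let $\gamma(y)$ be the smallest cone of $\Sigma$ containing it. Let ${\rm Box}(\Sigma)$ be the set of lattice points $v=\sum_{b\in\gamma(v)}v_bb$ with $0<v_b<1$, including $v=0$. By (\ref{vertex}), $\gamma(v)\subset I$. We write $X_v$, $E_v$ for $X_{\gamma(v)}$, $E_{\gamma(v)}$.

\begin{opr}{\rm
We put
\[
\mathbf H^p(X,E)=\bigoplus_{v\in{\rm Box}(\Sigma)}
R\Gamma\big(X_v,\Lambda^{p-|v|}E_v^*\big)[-|v|].
\]
The $q$-th cohomology of this complex is denoted by $H^{p,q}(X,E)$. Over a field, its dimension is denoted by $h^{p,q}(X,E)$.}
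\end{opr}

\begin{rem}\label{orbifold}{\rm
Over $\CC$, the $X_v$ are the twisted sectors of $X$, the degree $|v|$ is the age, and $E_v$ is the invariant part of $E|_{X_v}$. For $E=T_X$ we get the orbifold Hodge numbers, which are the stringy Hodge numbers of \cite{bd}.

If $X$ avoids the orbifold points of $\PP$, then $H^{p,q}(X,E)=H^q(X,\Lambda^pE^*)$. If $\Sigma$ is maximal, no $v$ has degree $1$, and the same equality holds for $q\leq1$ without this assumption.}
\end{rem}

\section{The duality of Hodge groups}

Throughout this section we fix a realization of $C$.

\subsection{Sheaves on the faces of a cone}

Put $S=\Sym V^*$ and $S_\sigma=S/(V_\sigma^\perp)$.

\begin{opr}{\rm
A {\em sheaf} $\cR$ on $C$ consists of graded $S_\sigma$-modules $\cR_\sigma$, one for each face, with transitive $S$-linear restriction maps $\cR_\sigma\to\cR_{\sigma'}$ of degree $0$ for $\sigma'\subset\sigma$. Following \cite{bbfk}, we call $\cR$ {\em pure} if every $\cR_\sigma$ is free of finite rank over $S_\sigma$ and maps onto
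\[ \cR_{\partial\sigma}=\varprojlim_{\sigma'\subsetneq\sigma}\cR_{\sigma'}. \]}
\end{opr}

For the standard real realization the next statement is contained in the decomposition theorem of \cite{bbfk,bl}. It holds for all realizations.

\begin{lem}\label{rigid}
Let $\cR$ and $\cR'$ be pure. Assume that, for every $\sigma$, the modules $\cR_\sigma$ and $\cR'_\sigma$ have the same rank over $k$ in each degree. Then $\cR\cong\cR'$.
\end{lem}

\proof We construct the isomorphism face by face, in the order of increasing dimension. Assume that it is given on the proper faces of $\sigma$. Then $\cR_\sigma$ and $\cR'_\sigma$ map onto the same module $Q=\cR_{\partial\sigma}$.

Choose a minimal system of homogeneous generators of $Q$ and lift it to $\cR_\sigma$. By Nakayama's lemma, the lifts are part of a homogeneous basis. After subtracting combinations of the lifts from the other basis elements, we may assume that those elements map to $0$ in $Q$. Do the same for $\cR'_\sigma$, with the same generators of $Q$.

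The ranks over $k$ determine the degrees of a homogeneous basis. So the two bases can be matched, preserving both the degrees and the images in $Q$. This extends the isomorphism to $\sigma$. \qed

A coefficient system $F$ gives two sheaves, $\cR(F)$ and $\cR(F,\check\Sigma)$. In both, the module at $\sigma$ has the $k$-basis $[x]$ $(x\in\sigma\cap\overline M)$, where $[x]$ has degree $|x|$. Restriction to $\sigma'$ sends $[x]$ to itself if $x\in\sigma'$, and to $0$ otherwise. The module structures are as follows.

In $\cR(F)$ we put $[x][x']=[x+x']$. An element $\xi\in V^*$ acts as multiplication by $\sum_{a\in A\cap\sigma}\langle F_a,\xi\rangle[a]$.

In $\cR(F,\check\Sigma)$ we put $[x][x']=[x+x']$ if $x$ and $x'$ lie in a common cone of $\check\Sigma$, and $[x][x']=0$ otherwise. An element $\xi$ acts by the same sum, taken over $a\in A_{\check\Sigma}\cap\sigma$.

\begin{prop}\label{iso}
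If $F$ is regular and $F'$ is $\check\Sigma$-independent, then the sheaves $\cR(F)$ and $\cR(F',\check\Sigma)$ are pure and isomorphic.
\end{prop}

\proof In both cases $\cR_{\partial\sigma}$ has the basis $[x]$ with $x$ on the boundary of $\sigma$. So the surjectivity is clear.

It suffices to prove freeness over the residue field. Indeed, a lift of a homogeneous basis then defines a map from a free $S_\sigma$-module which is bijective in each degree. Over a field, a graded Cohen-Macaulay module is free over the polynomial ring generated by a homogeneous system of parameters.

The ring $k_0[\sigma\cap\overline M]$ is Cohen-Macaulay \cite{hochster}. By \ref{sop}, $\cR(F)$ is pure.

Every lattice point is uniquely the sum of some $v\in{\rm Box}(\check\Sigma)$ and a nonnegative integral combination of the generators of a cone containing $v$. So $\cR(F',\check\Sigma)_\sigma$ is a direct sum over the points $v\in{\rm Box}(\check\Sigma)\cap\sigma$. Up to a shift of degrees, the summand is the face ring of the closed star of $\gamma(v)$ in the triangulation of $\sigma$. This ring is Cohen-Macaulay of dimension $\dim\sigma$, by Reisner's theorem \cite[II.4]{stanley}. A basis of $V^*/V_\sigma^\perp$ restricts to a basis of linear forms on every maximal simplex, because $F'$ is $\check\Sigma$-independent. Hence it is a system of parameters, and $\cR(F',\check\Sigma)$ is pure.

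The two sheaves have the same graded $k$-bases. So \ref{rigid} applies. \qed

\subsection{The double Koszul complex}

Let $\cR$ be a sheaf on $C$, and let $\cS$ be a sheaf on $\check C$ for the dual realization. Thus $V^*$ acts on $\cR$, and $V$ acts on $\cS$. Choose dual bases $e_j$ and $e_j^*$ of $V$ and $V^*$, and put
\[
K(\cR,\cS)=\Big(\varprojlim_{\tau\subset\sigma^*}\cR_\sigma\otimes_k\cS_\tau\Big)\otimes_k\Lambda V,
\]
\[
\partial=\sum_j(e_j^*\otimes1)\otimes(e_j\wedge)+\sum_j(1\otimes e_j)\otimes\iota(e_j^*).
\]
The limit is taken over all pairs $(\sigma,\tau)$ of orthogonal faces, and $\iota$ denotes contraction.

We have $\partial^2=\sum e_j^*\otimes e_j$. This operator is zero on $\cR_\sigma\otimes\cS_\tau$, as one sees by choosing a basis of $V$ which extends a basis of $V_\sigma$.

To an element of degree $\mu$ in $\cR$, degree $\nu$ in $\cS$ and degree $l$ in $\Lambda V$ we assign
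\begin{equation}\label{degrees}
p=l+\nu-\mu-r,\qquad q=\mu+\nu-r.
\end{equation}
The differential preserves $p$ and raises $q$ by $1$. Let $K^p(\cR,\cS)$ be the summand with a given $p$, graded by $q$.

\begin{prop}\label{symmetry}
There is an isomorphism $K^p(\cR,\cS)\cong K^{m-p}(\cS,\cR)$.
\end{prop}

\proof Choose a generator $\vol$ of $\Lambda^dV$. The isomorphism $\Lambda V^*\to\Lambda V$ given by $\xi_1\wedge\dots\wedge\xi_j\mapsto\iota(\xi_1)\cdots\iota(\xi_j)\vol$ interchanges exterior multiplication and contraction. It replaces $(l,\mu,\nu)$ by $(d-l,\nu,\mu)$, and hence $(p,q)$ by $(d-2r-p,q)$. \qed

\subsection{The groups $H^{p,q}(X,E)$}

\begin{theo}\label{compare}
Let $(X,E)$ be defined by a regular system $F$ and a $\Sigma$-independent system $G$. In the derived category of $k$-modules one has
\[ \mathbf H^p(X,E)\cong K^p\big(\cR(F),\cR(G,\Sigma)\big). \]
\end{theo}

\proof {\em Step 1. A complex of sheaves on $Y$.} Let $x\in C$ and $y\in\check C$ be lattice points. Pairs of orthogonal faces containing $x$ and $y$ exist exactly when $\langle x,y\rangle=0$, and then there is a smallest one. So the limit in the definition of $K$ has the basis $[x][y]$ with $\langle x,y\rangle=0$.

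By \ref{vanish}, $K$ is therefore the complex of global sections of
\[
\cK=\bigoplus_{y\in\check C\cap\overline N}\cO_{Y_{\gamma(y)}}\,[y]\otimes\Lambda V,
\qquad
\partial=s\wedge\ +\sum_{b\in B_\Sigma}[b]\,\iota(G_b).
\]
Here $[b]$ acts by restriction from $Y_{\gamma(y)}$ to $Y_{\gamma(y+b)}$ if $\gamma(y)\cup\{b\}$ is a cone, and by zero otherwise. The number $\mu$ is the degree in the fiber coordinates $t_i$, and $\nu=|y|$.

We regard all sheaves on $Y$ as sheaves on $\PP$ graded by $\mu$. For fixed $p$ we get a first quadrant double complex with indices $(\mu,\nu)$. Its terms have no higher cohomology, by \ref{vanish}. So $K\cong R\Gamma(\cK)$.

The differential preserves the fractional part $v\in{\rm Box}(\Sigma)$ of $y$. Hence $\cK=\bigoplus_v\cK_v$. Fix $v$ and put $\gamma=\gamma(v)$.
\medskip

{\em Step 2. The contraction part.} Let $\cF\subset V\otimes\cO_{Y_\gamma}$ be the sheaf of those $\omega$ for which $\langle\omega,G_b\rangle$ is divisible by $z_b$ for all $b\in B_\Sigma$. For $b\in\gamma$ this means that $\langle\omega,G_b\rangle=0$.

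On the chart of a maximal cone $\delta\supset\gamma$, let $e_b$ $(b\in\delta)$ be the basis of $V$ dual to the $G_b$. Then $\cF$ is free on the elements $\varepsilon_b=z_be_b$ $(b\in\delta\setminus\gamma)$. By (\ref{section}), $s$ restricts to a section of $\cF$, namely
\begin{equation}\label{local}
s=\sum_if_i\,\varepsilon_{b_i}+\sum_it_iJ_i,\qquad
J_i=\sum_{\rho\in(\delta\cap I)\setminus\gamma}J_{i\rho}\,\varepsilon_\rho.
\end{equation}

On this chart, $\cK_v$ with the differential $\sum[b]\iota(G_b)$ is the tensor product of the complexes
\[
k[z_b,u_b]/(z_bu_b)\otimes\Lambda(e_b)\quad(b\in\delta\setminus\gamma),
\qquad
k[u_b]\otimes\Lambda(e_b)\quad(b\in\gamma).
\]
Here $u_b=[b]$, and the differentials are $u_b\,\iota(G_b)$. A factor of the first kind is the direct sum of $k[z_b]\otimes\Lambda(\varepsilon_b)$, with zero differential, and a contractible complex of $k$-modules. A factor of the second kind is the direct sum of $k$ and a contractible complex.

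It follows that $(\Lambda\cF\cdot[v],\,s\wedge)$ is a subcomplex of $\cK_v$, and that the inclusion is a quasi-isomorphism in each column $\mu={\rm const}$. Hence it is a quasi-isomorphism.
\medskip

{\em Step 3. The multiplication part.} The map $\omega\mapsto(\langle\omega,G_\rho\rangle/z_\rho)_{\rho\in I\setminus\gamma}$ identifies the sheaf
\[
\big\{\omega\in V\otimes\cO_{\PP_\gamma}:\ \langle\omega,G_{b_i}\rangle=0\mbox{ for all }i,\quad z_\rho\mid\langle\omega,G_\rho\rangle\mbox{ for all }\rho\in I\big\}
\]
with the kernel of $\bigoplus_{\rho\notin\gamma}\cO(-D_\rho)\to W^*\otimes\cO$, which is $\cE_\gamma^*$. A local frame consists of the $\varepsilon_\rho$ with $\rho\in(\delta\cap I)\setminus\gamma$. On $X_\gamma$ the $J_i$ are the components of the map $J$. By \ref{bundle}(ii), they span a subbundle of rank $r$, with quotient $E_\gamma^*$.

Contract with $G_{b_1},\dots,G_{b_r}$ and restrict to $X_\gamma$. This gives a globally defined map
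\begin{equation}\label{contract}
\Lambda^l\cF\longrightarrow
\big(\Lambda^{l-r}\cE_\gamma^*\otimes\det\cL\otimes\Sym\cL\big)|_{X_\gamma},
\end{equation}
where $\det\cL$ stands for the factor $t_1\cdots t_r$. Locally it takes the coefficient of $\varepsilon_{b_1}\wedge\dots\wedge\varepsilon_{b_r}$. By (\ref{local}), it is a map of complexes if the target has the differential $(-1)^r\sum t_iJ_i\wedge$. Locally the source is the tensor product of the Koszul complex of $f_1,\dots,f_r$ with a bounded complex of free modules. So (\ref{contract}) is a quasi-isomorphism, by \ref{bundle}(i).

Complete $J_1,\dots,J_r$ to a local frame on $X_\gamma$. The target of (\ref{contract}) becomes the tensor product of $\Lambda E_\gamma^*$ and the $r$ complexes $k[t_i]\stackrel{t_i}{\to}k[t_i]J_i$. Its cohomology is therefore concentrated in degree $\mu=r$. There it is identified globally with $\Lambda^{l-2r}E_\gamma^*$ by the map $\eta\mapsto t_1J_1\wedge\dots\wedge t_rJ_r\wedge\eta$.

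For $\mu=r$ and $\nu=|v|$, formula (\ref{degrees}) gives $l-2r=p-|v|$ and $q=|v|$. Thus the part of $\cK_v$ with a given $p$ is quasi-isomorphic to $\Lambda^{p-|v|}E_v^*[-|v|]$. Applying $R\Gamma$ and summing over $v$, we obtain the theorem. \qed

\subsection{The duality theorem}

\begin{theo}\label{duality}
Let $F,F'$ be coefficient systems for a realization of $C$, and let $G,G'$ be coefficient systems for the dual realization. Assume that $F$ and $G'$ are regular, $G$ is $\Sigma$-independent, and $F'$ is $\check\Sigma$-independent. Let $(X,E)$ be defined by $(F,G)$, and let $(\check X,\check E)$ be defined by $(G',F')$. Then for all $p$
\[ \mathbf H^p(X,E)\cong\mathbf H^{m-p}(\check X,\check E) \]
in the derived category of $k$-modules.
\end{theo}

\proof We apply \ref{compare}, then \ref{iso} on both cones, then \ref{symmetry}, and finally \ref{compare} on the mirror side:
\begin{align*}
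\mathbf H^p(X,E)&\cong K^p\big(\cR(F),\cR(G,\Sigma)\big)
\cong K^p\big(\cR(F',\check\Sigma),\cR(G')\big)\\
&\cong K^{m-p}\big(\cR(G'),\cR(F',\check\Sigma)\big)
\cong\mathbf H^{m-p}(\check X,\check E).
\end{align*}
\qed

By \ref{real}, we can take $F'=F$ and $G'=G$ for any nonsingular matrix.

\begin{coro}\label{transpose}
Let $(X,E)$ be defined by a nonsingular matrix, and let $(\check X,\check E)$ be defined by its transpose. Then $H^{p,q}(X,E)\cong H^{m-p,q}(\check X,\check E)$ for all $p,q$. If $X$ and $\check X$ have no orbifold points, this reads
\[ H^q(X,\Lambda^pE^*)\cong H^q(\check X,\Lambda^p\check E). \]
If $\Sigma$ and $\check\Sigma$ are maximal, the last isomorphism always holds for $q=1$.
\end{coro}

In the standard realization over $\CC$, take $F_a=f_aa$, $G_b=b$, $F'_a=a$ and $G'_b=g_bb$. Then \ref{duality} becomes the theorem of Batyrev and Borisov \cite{bb2}. By \ref{orbifold}, for $r=1$ and maximal triangulations it contains the identity $h^{n-2,1}(X)=h^{1,1}(\check X)$ of \cite{bat}.

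From \ref{rigid} and \ref{compare} we also obtain:

\begin{coro}
Up to isomorphism, the groups $H^{p,q}(X,E)$ depend only on the realization. They do not depend on the triangulation, or on the choice of $F$ and $G$ for this realization.
\end{coro}

\section{$(0,2)$ mirror symmetry}

From now on $k=\CC$.

\subsection{Yukawa couplings}

Put $R=\CC[C\cap\overline M]=H^0(\PP,\Sym\cL)$. The sequence $0\to E\to\cE|_X\to\cL|_X\to0$ has a connecting homomorphism
\[ \kappa:R_1\to H^1(X,E). \]
For $E=T_X$ this is the Kodaira-Spencer map. The {\em Yukawa couplings} of the classes $\kappa(h_1),\dots,\kappa(h_m)$ are given by their product in $H^m(X,\Lambda^mE)\cong H^m(X,\cO_X)$. For $r=1$ this space has dimension $1$.

The algebra $(\Lambda\cE\otimes\Sym\cL)|_X$, with the derivation induced by $J$, is a multiplicative resolution of $\Lambda E$. It contains the resolution
\begin{equation}\label{resolution}
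0\to\Lambda^jE\to\Lambda^j\cE\to\Lambda^{j-1}\cE\otimes\cL\to\dots\to\Sym^j\cL\to0
\end{equation}
of each exterior power. Take $j=m$. An element $h\in R_m$ is a section of the last term, and so it defines a class $\kappa(h)\in H^m(X,\Lambda^mE)$. Up to a sign depending only on $m$, we have $\kappa(h_1\cdots h_m)=\kappa(h_1)\cdots\kappa(h_m)$.

\begin{prop}\label{yukawa}
Let ${\rm Res}$ be a nonzero linear form on $R_n$ which vanishes on $\theta_\xi R_{n-1}$ for all $\xi\in V^*$. There is a nonzero linear form ${\rm tr}$ on $H^m(X,\Lambda^mE)$ such that
\[ {\rm tr}\,\kappa(h)={\rm Res}\big(h\,\chi^{a_1+\dots+a_r}\big)\qquad\mbox{for all }h\in R_m. \]
\end{prop}

\proof We use the proof of \ref{compare} with $v=0$. Let $\mathcal A\subset\mathcal B$ be the parts with $p=0$ of the complexes $\Lambda\cF\subset\Lambda V\otimes\cO_Y$, with the differential $s\wedge$. Both end in degree $q=m$, and $\mathcal A$ is quasi-isomorphic to $\cO_X$.

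Since $\chi^{a_1+\dots+a_r}=\prod_bz_b$, the section $\chi^{a_1+\dots+a_r}\vol$ generates $\Lambda^d\cF$. It gives an isomorphism $\det\cE\cong\det\cL$. Up to signs, this identifies the target of (\ref{contract}) for $p=0$ with the resolution (\ref{resolution}) of $\Lambda^mE$. So $\pm h\,\chi^{a_1+\dots+a_r}\vol$ represents $\kappa(h)$ in $H^m(\mathcal A)$, with a sign independent of $h$.

The terms of $\mathcal B$ have no higher cohomology. Hence
\[ H^m(\mathcal B)=\Big(R_n\Big/\sum_\xi\theta_\xi R_{n-1}\Big)\cdot\vol. \]
Since $s$ does not vanish outside the zero section, it embeds $\cL^*$ as a subbundle of $V\otimes\cO_\PP$. As in Step 3, it follows that $\mathcal B$ is quasi-isomorphic to $\det\cL^*[r]=\omega_\PP[r]$. In particular $H^m(\mathcal B)=H^n(\PP,\omega_\PP)$ has dimension $1$.

It remains to show that $H^m(\mathcal A)\to H^m(\mathcal B)$ is not zero. The inclusion $\mathcal A\subset\mathcal B$ is an element of ${\rm Ext}^r(\cO_X,\omega_\PP)$. By Serre duality, it suffices to show that this element is not zero.

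We check this near a point of $X$ in the open torus. Such points are dense in $X$, by \ref{bundle}(i). Write $e_i=e_{b_i}$. Near this point the inclusion $\Lambda\cF\subset\Lambda V\otimes\cO_Y$ is the tensor product of $\Lambda(\cO^m)$ and the $r$ inclusions
\[
\cO[t_i]\otimes\Lambda(t_ie_i,J_i)\subset\cO[t_i]\otimes\Lambda(e_i,J_i),
\]
with the differentials $t_i(f_ie_i+J_i)\wedge$. In each factor both complexes are exact for $l-\mu\leq0$. So for $p=0$ only the parts with $l-\mu=1$ contribute. These parts are
\[
\big(\cO J_i\stackrel{f_i}{\longrightarrow}\cO\,t_ie_i\wedge J_i\big)\ \subset\
\big(\cO e_i\oplus\cO J_i\longrightarrow\cO\,t_ie_i\wedge J_i\big).
\]
The projection of the larger complex onto $\cO J_i$ is a quasi-isomorphism. Our element is therefore the projection of the Koszul complex of $f_1,\dots,f_r$ onto its first term. This is a generator of the local ${\rm Ext}^r(\cO_X,\cO)$. \qed

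\subsection{Instanton sums}

Let $G$ be $\Sigma$-independent, with $G_b=0$ for $b\notin B_\Sigma$. The last condition is empty if $\Sigma$ is maximal. For $g\in(\CC^*)^{B_\Sigma}$, put $gG=(g_bG_b)$. Replacing $G$ by $gG$ does not change the isomorphism class of $(X,E)$, but it changes the mirror pair. The $g_b$ play the role of K\"ahler parameters of $X$.

For a maximal cone $\delta$ and $\rho\in I\setminus\delta$, write $\rho=\sum_{b\in\delta}\lambda_bb$ and consider the number $|g_\rho|\prod_{b\in\delta}|g_b|^{-\lambda_b}$. Let $\|g\|$ be the largest of all these numbers. Since $\PP$ is projective, $\|g\|$ takes arbitrarily small values. The condition $\|g\|\to0$ defines the {\em large radius limit}. By the definition, for a real vector $\beta$ with $\sum\beta_bb=0$ and $\beta_\rho\geq0$ for all $\rho\notin\delta$, we have
\begin{equation}\label{small}
\prod_b|g_b|^{\beta_b}\leq\|g\|^{\sum_{\rho\notin\delta}\beta_\rho}.
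\end{equation}

\begin{lem}\label{large}
If $\|g\|$ is small enough, then $gG$ is regular.
\end{lem}

\proof Suppose that $\sum_{b\in\tau}u_bG_b=0$ for a face $\tau\neq0$, where the $u_b$ are the values of $g_b\chi^b$ at a point of the torus. All $b$ have degree $1$, so we may assume that $\max_{b\in\tau}|u_b|=1$.

Let $T$ be the set of $b\in\tau$ with $|u_b|>\|g\|^{1/\#B}$. Write $\sum_{b\in T}b=\sum_{b\in\delta}\lambda_bb$ for a maximal cone $\delta$, with $\lambda_b\geq0$. Then $\lambda_b=0$ for $b\notin\tau$. If $T\not\subset\delta$, then (\ref{small}) gives $\prod_{b\in T}|u_b|\leq\|g\|\prod|u_b|^{\lambda_b}\leq\|g\|$, contrary to the definition of $T$. So the $G_b$ $(b\in T)$ are independent. For small $\|g\|$ the remaining terms cannot cancel their sum. \qed

Introduce variables $u_b$ $(b\in B_\Sigma)$. For a general $\xi\in V^*$, consider the affine space
\[ \sum_bu_bG_b=\xi. \]
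For each maximal cone $\delta$, the $u_\rho$ with $\rho\notin\delta$ are coordinates on this space. The other $u_b$ are affine functions of them with nonzero constant terms. Put
\[ \epsilon_\delta=\frac{{\rm sign}\det(b:b\in\delta)}{\det(G_b:b\in\delta)}, \]
where the same order is used in both determinants.

\begin{opr}{\rm
For a Laurent polynomial $\Phi$ in the $u_b$, let $\int_\delta\Phi$ be $\epsilon_\delta$ times the coefficient of $\prod_{\rho\notin\delta}u_\rho^{-1}$ in the expansion of $\Phi$ in these coordinates. We put $\int\Phi=\sum_\delta\int_\delta\Phi$.}
\end{opr}

This is a rational function of $\xi$. If $\Phi$ is homogeneous, it is homogeneous of degree $\deg\Phi+\#I-n$. For $G_b=b$ it is the Jeffrey-Kirwan residue used in \cite{karu,sv}.

\begin{lem}\label{poly}
If $\Phi$ contains no negative powers of $u_{b_1},\dots,u_{b_r}$, then $\int\Phi$ is a polynomial in $\xi$.
\end{lem}

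\proof The poles of $\int_\delta\Phi$ lie on the hyperplanes $H$ spanned by $\{G_b:b\in\delta\setminus\{\rho\}\}$, where $\rho\in\delta\cap I$. For given $\delta$ and $H$ there is at most one such $\rho$. The wall $\delta\setminus\{\rho\}$ lies in exactly one other maximal cone $\delta'=(\delta\setminus\{\rho\})\cup\{\rho'\}$. So it suffices to show that $\int_\delta\Phi+\int_{\delta'}\Phi$ is regular at a general point of $H$.

Fix small values of the variables outside $\delta\cup\delta'$. This leaves a line. On it $D\,du_\rho+D'\,du_{\rho'}=0$, where $D$ and $D'$ are the determinants formed from the vectors $G_b$ of the wall, followed by $G_\rho$ or by $G_{\rho'}$. The lattice points $\rho$ and $\rho'$ lie on opposite sides of the wall. Hence $\epsilon_\delta\,du_{\rho'}=\epsilon_{\delta'}\,du_\rho$.

The sum is therefore obtained as follows. Integrate $\Phi\,\epsilon_\delta\,du_{\rho'}$ over one circle which encloses the points $u_\rho=0$ and $u_{\rho'}=0$ and no other pole. Then integrate over small circles in the variables outside $\delta\cup\delta'$. Near a general point of $H$ these circles can be chosen independently of $\xi$. So the sum is holomorphic there. \qed

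\begin{opr}{\rm
Let $h$ be a homogeneous polynomial of degree $m$ in the $u_b$. Its {\em instanton sum} is
\[
\langle h\rangle_g=\sum_\beta g^\beta\int h\,\prod_{i=1}^ru_{b_i}^{1-\beta_{b_i}}\prod_{\rho\in I}u_\rho^{-\beta_\rho-1},
\]
where $\beta\in\ZZ^{B_\Sigma}$ runs over the relations $\sum\beta_bb=0$.}
\end{opr}

\begin{rem}{\rm
These are the A/2 correlation functions of \cite{ks,mm,dgks}, and for $G_b=b$ they are the sums of Morrison and Plesser \cite{mop,bmat}. To see this, let $\PP$ be smooth. The $u_b$ are linear forms on $W$, that is, classes in $H^1(\PP,\cE^*)=W^*$. A relation $\beta$ is a curve class, with $L_i\cdot\beta=-\beta_{b_i}$.

By \cite{dgks}, the sheaf cohomology ring of the space of quasimaps of class $\beta$ is the quotient of $\Sym W^*$ by the products $\prod_{\rho\in T}u_\rho^{\max(\beta_\rho+1,0)}$, where $T\subset I$ is not a cone. The form $h\mapsto\int h\prod_{\beta_\rho\geq0}u_\rho^{-\beta_\rho-1}$ vanishes on multiples of these products. In the top degree it also vanishes on multiples of the linear relations, by \ref{poly}. It is the trace of this ring. Up to sign, the remaining factors are the Euler classes of the obstruction bundle and of the equations of $X$.}
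\end{rem}

\begin{theo}\label{couplings}
Let $G$ be as above, and let $F$ be a $\check\Sigma$-independent system for the same realization. For small $\|g\|$, let $(\check X_g,\check E_g)$ be the pair defined by $(gG,F)$, with the connecting homomorphism $\check\kappa$. Then all instanton sums converge. There is a nonzero linear form ${\rm tr}_g$ on $H^m(\check X_g,\Lambda^m\check E_g)$ such that, for all $h$,
\[ \langle h\rangle_g={\rm tr}_g\;h\big(\check\kappa(g_b\chi^b):b\in B_\Sigma\big). \]
\end{theo}

\proof For a lattice point $y\in\check C$ of degree $n$ or $n-1$, put
\[
{\rm Res}\,\chi^y=\sum_\alpha g^{-\alpha}\int\frac{u^\alpha}{\prod_{\rho\in I}u_\rho},
\]
where $\alpha\in\ZZ^{B_\Sigma}$ runs over the solutions of $\sum\alpha_bb=y$.

The contribution of a cone $\delta$ to a term is zero unless $\alpha_\rho\leq0$ for all $\rho\notin\delta$. In that case, pairing $y$ with the points $a$ of (\ref{vertex}) gives $\alpha_{b_i}\geq0$ for all $i$. By \ref{poly}, every term is thus a homogeneous polynomial in $\xi$ of degree $|y|-n$. It is a constant if $|y|=n$, and it is zero if $|y|=n-1$.

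Fix a general $\xi$, and put $j=\sum_{\rho\notin\delta}|\alpha_\rho|$. The coordinates $\alpha_\rho$ $(\rho\notin\delta)$ determine $\alpha$ by affine formulas. So Cauchy's estimates bound the contribution of $\delta$ to the integral by $c_1^{\,j+1}$, with $c_1$ independent of $g$. By (\ref{small}), $|g^{-\alpha}|\leq c_2(g)\|g\|^j$. Hence the series converges absolutely for small $\|g\|$.

Let $|y|=n-1$ and $\omega\in V$. Shifting the index of summation, we get
\[
{\rm Res}\Big(\chi^y\sum_b\langle\omega,g_bG_b\rangle\chi^b\Big)
=\sum_\alpha g^{-\alpha}\int\frac{u^\alpha\sum_b\langle\omega,G_b\rangle u_b}{\prod u_\rho}
=\langle\omega,\xi\rangle\,{\rm Res}\,\chi^y=0.
\]

Next, for $\alpha^0\geq0$ with $y=\sum\alpha^0_bb$ of degree $n$, the substitution $\alpha=\alpha^0-\beta$ gives
\begin{equation}\label{series}
g^{\alpha^0}\,{\rm Res}\,\chi^y=\sum_\beta g^\beta\int\frac{u^{\alpha^0-\beta}}{\prod u_\rho}.
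\end{equation}
Take $u^{\alpha^0}=\prod_{\rho\in\delta\cap I}u_\rho$. The term $\beta=0$ equals $\epsilon_\delta$. In any other nonzero term, $\beta$ is nonnegative outside some maximal cone. By (\ref{small}), the sum of these terms tends to $0$ with $\|g\|$. So ${\rm Res}\neq0$.

Finally, apply (\ref{series}) to the monomials of $h\prod u_{b_i}$. We obtain
\[
\langle h\rangle_g=g_{b_1}\cdots g_{b_r}\,{\rm Res}\big(h(g_b\chi^b)\,\chi^{b_1+\dots+b_r}\big).
\]
By \ref{large}, the system $gG$ is regular. The theorem now follows from \ref{yukawa}, applied to $(\check X_g,\check E_g)$. \qed

\subsection{A bundle whose Hodge numbers jump}

\begin{prop}\label{jump}
There are dual reflexive simplices of dimension $6$ and a nonsingular matrix with the following properties. The pair $(X,E)$ is deformation equivalent to $(Z,T_Z)$ for a $\Delta$-regular hypersurface $Z$, and
\[ h^{2,1}(X,E)>0=h^{2,1}(Z,T_Z). \]
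\end{prop}

\proof {\em The simplices.} Let $(d_1,\dots,d_7)=(15,15,15,15,15,3,3)$. We pair two copies of ${\bf R}^7$ by $\langle x,y\rangle=\sum d_ix_iy_i$. Let $\overline M$ be generated by $\ZZ^7$, the point $(1/d_1,\dots,1/d_7)$, and the points $\frac15(j_1,\dots,j_5,0,0)$ with integers $j_i$ whose sum is divisible by $5$. The dual lattice is
\[
\overline N=\Big\{y:\ d_iy_i\in\ZZ,\ \ \sum y_i\in\ZZ,\ \ 15y_1\equiv\dots\equiv15y_5\ ({\rm mod}\ 5)\Big\}.
\]
Both lattices contain the unit vectors and the point $(1/d_1,\dots,1/d_7)$, whose coordinates have sum $1$. We take this point for $a_1$ and for $b_1$, and we take the positive orthants for $C$ and $\check C$. The convex hulls of the unit vectors are then dual reflexive simplices $\Delta$ and $\Delta^*$. We denote their faces by subsets of $\{1,\dots,7\}$. Dual faces correspond to complementary subsets.

By \cite[\S8]{bd}, $h^{2,1}(Z,T_Z)=\sum l^*(\Theta)\,l^*(\Theta^*)$. Here $\Theta$ runs over the $2$-dimensional faces of $\Delta$, and $l^*$ is the number of interior lattice points.

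If $x\in\overline M$ and $x_6$ or $x_7$ is not an integer, then none of $x_1,\dots,x_5$ is an integer. So a triangle $\Theta$ with an interior lattice point lies in $\{1,\dots,5\}$. At a lattice point of $\Theta^*$, three of $y_1,\dots,y_5$ vanish, and so all coordinates lie in $\frac13\ZZ$. An interior point would have four positive coordinates with sum $1$, which is impossible. Thus $h^{2,1}(Z,T_Z)=0$.
\medskip

{\em The triangulations.} Each of the four triangles in $\{1,2,3,4\}$ has the interior lattice point $\frac15(1,1,3)$ in $\Delta$, and the interior lattice point $\frac13(1,1,1)$ in $\Delta^*$. We obtain $\check\Sigma$ and $\Sigma$ by stellar subdivisions of the two boundaries at these points. No cone then contains three of the vertices $1,2,3,4$.
\medskip

{\em The realization.} Let $V=\CC^4\oplus\CC^3$. To the vertex $i\leq4$ assign the vector $(1,i,\eta i^2,\eta i^3)\in\CC^4$, and to the vertices $5,6,7$ assign a basis of $\CC^3$. For $\eta\neq0$ the spans of these vectors form a realization isomorphic to the standard one. We take its limit as $\eta\to0$.

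Put $U=\CC^2\oplus0\subset\CC^4$. In the limit, the vertices of $\{1,2,3,4\}$ give four distinct lines in $U$, and all six edges give $U$. The triangle $\{i,j,l\}$ gives the kernel of the form $(0,0,-i-j-l,1)$. These are four distinct hyperplanes of $\CC^4$ containing $U$. The dual realization has the same shape, with $U^\perp$ in place of $U$.

Choose general coefficient systems supported on the generators of the two fans. Any two vectors of the vertices $1,2,3,4$ form a basis of $U$. Any two vectors of the four new vertices are independent modulo $U$, and their components in $U$ are general. So any four of these eight vectors are independent, provided that at most two belong to the vertices $1,2,3,4$. The vector $F_{a_1}$ is general in $V$. Hence $F$ is $\check\Sigma$-independent, and in the same way $G$ is $\Sigma$-independent. By \ref{large}, we can rescale both systems so that they are regular. This gives a nonsingular matrix.

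The two systems extend to small $\eta\neq0$, and the conditions are open. For the standard realization, the pairs $(F,G)$ with $F$ regular and $G$ $\Sigma$-independent form a Zariski open subset of a vector space. This subset contains the data of \ref{standard}. So $(X,E)$ is deformation equivalent to $(Z,T_Z)$.
\medskip

{\em The extra class.} The point $v=\frac13(0,0,0,0,1,1,1)$ lies in ${\rm Box}(\Sigma)$. It has degree $1$, and its cone is $\gamma=\{5,6,7\}$. The bundle $L=L_1$ has a $3$-dimensional polyhedron on the $3$-fold $\PP_\gamma$. So $X_v$ is a surface on which $L$ is not trivial.

Choose a nonzero $\omega\in U$ with $\langle\omega,G_{b_1}\rangle=0$. It is annihilated by the vectors $G_\rho$ of all seven vertices of $\Delta^*$. If $\rho$ is one of the four new generators, then $C\cap\gamma^\perp\cap\rho^\perp$ is a ray. Hence $L$ is trivial on $D_\rho\cap\PP_\gamma$, and by \ref{bundle}(i) this divisor does not meet $X_v$.

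By the description of $\cE_\gamma^*$ in Step 3 of \ref{compare}, $\omega$ is a nowhere vanishing section of $\cE_\gamma^*|_{X_v}$. It cannot lie in the nontrivial line subbundle $L^{-1}$. So it gives a nonzero element of $H^0(X_v,E_v^*)\subset H^{2,1}(X,E)$. \qed

By \ref{transpose}, the transposed matrix has $h^{3,1}(\check X,\check E)>0$, although the stringy Hodge number $h^{3,1}$ of a $\Delta^*$-regular hypersurface is zero.

\subsection{Bundles of higher rank}

Let $r=1$, $L=L_1$, and let $\Sigma$ and $\check\Sigma$ be maximal. Consider a matrix of rank $d+e$ which satisfies the conditions of \ref{nonsing} with $V=\CC^{d+e}$. Assume also that the equations of $X$ and $\check X$ have nonzero coefficients at all vertices. The proof of \ref{bundle}(ii) still applies. So (\ref{monad}) defines bundles $E$ and $\check E$ of rank $m+e$. For $e>0$ there is no realization, but Batyrev's identity survives in the following form.

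\begin{prop}
For $n\geq4$ and every $e\geq0$, one has
\[ h^1(X,E)-h^0(X,E)=h^1(\check X,\check E^*)-h^0(\check X,\check E^*). \]
\end{prop}

\proof For $j>0$ and $q<n$ we have $H^q(\PP,L^{-j})=0$ \cite[Ch. 9]{cls}. So $H^q(X,L^{-1})=0$ for $q<m$, and $H^q(X,\cO_X)=0$ for $0<q<m$. The dual of (\ref{monad}) then gives
\[
h^1(E^*)-h^0(E^*)=\dim W+\sum_\rho\big(h^0(\cO_{X\cap D_\rho})-1\big),
\]
\[
h^q(E^*)=\sum_\rho h^{q-1}(\cO_{X\cap D_\rho})\qquad(2\leq q\leq m-2).
\]
The sequence $0\to L^{-1}|_{D_\rho}\to\cO_{D_\rho}\to\cO_{X\cap D_\rho}\to0$ shows that these sums do not depend on the equation of $X$. Also $\dim W=\#I-n-e$.

Compare $E$ with the tangent bundle of a $\Delta$-regular hypersurface $Z$. We get $h^1(E^*)-h^0(E^*)=h^{1,1}(Z)-e$, and $h^q(E^*)=h^{1,q}(Z)$ for $2\leq q\leq m-2$. The Euler characteristic of $E^*$ exceeds that of $\Omega^1_Z$ by $e(1+(-1)^m)$. By Serre duality, it follows that $h^1(E)-h^0(E)=h^{m-1,1}(Z)-e$. The same formulas hold on the mirror side, and it remains to use \ref{duality} for tangent bundles. \qed

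In particular, $h^1(X,E)=h^1(\check X,\check E^*)$ if these two bundles have no sections, for instance if they are stable. The statement for all exterior powers does not extend.

\begin{prop}
The relations $(\ref{main})$ fail for bundles of rank $4$ on smooth quintic $3$-folds, even if $h^0(E)=h^0(E^*)=0$.
\end{prop}

\proof Let $w=\sum w_az^a$ be a $\Delta$-regular quintic form with all $w_a\neq0$. Write $a(1),\dots,a(5)$ for the exponents of $z^a$. Put $\lambda_a=1+\eta$ for the monomial $z_1^3z_2^2$, and $\lambda_a=1$ for all other monomials. Here $\eta\neq0$ is small.

Consider the matrix with the rows $w_a\cdot(\lambda_a,a(1),\dots,a(5))$. It has rank $6$, and it satisfies the conditions above: $F$ inherits them from its last five coordinates, and the $G_b$ form a basis. The quintic $X$ has the equation $f=\sum\lambda_aw_az^a$ and is smooth. The bundle $E$ is the kernel of the map $\cO_X(1)^5\to\cO_X(5)$ given by the derivatives of $w$. A change of $w$ only rescales the rows of the matrix. So {\em the pair $(\check X,\check E)$ does not depend on $w$}.

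Let $Q$ be the Jacobian ring of $w$. The class of $f$ in $Q_5$ is a nonzero multiple of the class of $z_1^3z_2^2$. If this class is not zero, then $h^0(E)=0$, because the derivatives of $w$ have no linear syzygy. The equality $h^0(E^*)=0$ always holds. The bundles $\cO_X(j)$ have no $H^1$ and no $H^2$. So (\ref{resolution}) gives
\[
H^2(X,\Lambda^2E)={\rm Coker}\big(z_1^3z_2^2:\ Q_5\to Q_{10}\big).
\]
Both spaces have dimension $101$.

Take $w=y_1^5+\dots+y_5^5$ with linear forms $y_i$, so that $Q=\CC[y]/(y_1^4,\dots,y_5^4)$. We consider two choices.

In the first, all $y_i$ are general. Then $z_1$ and $z_2$ are general linear forms in the $y_i$. Multiplication by $(\sum y_i)^5$ is bijective from $Q_5$ to $Q_{10}$, by the hard Lefschetz theorem for $(\PP^3)^5$. Hence so is multiplication by $z_1^3z_2^2$, and $H^2(X,\Lambda^2E)=0$.

In the second, $y_1=z_1$ and the other $y_i$ are general. Then $z_1^3z_2^2$ annihilates all multiples of $y_1$. So $H^2(X,\Lambda^2E)\neq0$.

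For both choices all $w_a$ are nonzero. Moreover $w$ is $\Delta$-regular and $z_1^3z_2^2\neq0$ in $Q$, since these open conditions hold for $y_i=z_i$. As $\Lambda^2E\cong\Lambda^2E^*$, the two choices give different left sides of (\ref{main}) for $p=q=2$, and the same right side. \qed

Thus the condition that the matrix has rank $d$ cannot be dropped from \ref{transpose}.

\end{document}
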